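\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Heat Equation with Imaginary Diffusive Noise and the Absence of a Dephasing Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cooperon of weak localization theory in a Gaussian bath with
diffusive memory. Liao and Foster proposed that its dephasing rate vanishes at a
positive temperature. We prove that this does not happen in any dimension,
whatever the ultraviolet cutoff. We also show that the rate exists and equals the
rate which governs conductance fluctuations. Its weak coupling asymptotics are
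obtained in dimensions one, two and three. In the last two cases they follow from
exponential moment estimates for weighted intersection local times, and they show
that the self-consistent Born approximation has the correct first term and an
incorrect second term.
\end{abstract}

\section{Introduction}

Fix $t>0$ and consider the heat equation on $\R^d$
\begin{equation}
\frac{\partial u}{\partial s}=\frac12\Delta u
+i\sqrt g\,\big(\rho(s,x)-\rho(t-s,x)\big)u,\qquad u(0,\cdot)=\delta_0, \label{eq}
\end{equation}
where $g>0$ and $\rho$ is a centered stationary Gaussian field with covariance
$R$. We are mainly interested in the \emph{diffusive bath}
\begin{equation}
R(s,x)=p_{\kappa|s|+\e}(x),\qquad p_s(x)=(2\pi s)^{-d/2}e^{-|x|^2/(2s)}. \label{bath}
\end{equation}
Here $\kappa>0$ is the ratio of the diffusion constant of the bath to that of the
particle, and $\e>0$ is an ultraviolet cutoff. The mean return amplitude
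$E[u(t,0)]=p_t(0)Z_g(t)$ is called the Cooperon. The Feynman--Kac formula gives
$Z_g(t)=E[e^{-gS_t(X)}]$, where $X$ is a Brownian bridge from $0$ to $0$ of
duration $t$ and
\begin{equation}
S_t(X)=\int_0^t\!\!\int_0^t\big[R(s-r,X_s-X_r)-R(t-s-r,X_s-X_r)\big]\,ds\,dr. \label{S}
\end{equation}
In the theory of disordered conductors $g$ is proportional to the temperature,
and the weak localization correction to the conductivity is a negative multiple of
\begin{equation}
\sigma(g)=\int_1^\infty p_t(0)Z_g(t)\,dt. \label{sigma}
\end{equation}
Without noise this integral diverges for $d\le2$. The theory relies on the
existence and positivity of the \emph{dephasing rate}
\begin{equation}
\gamma(g)=-\lim_{t\to\infty}\frac1t\log Z_g(t). \label{rate}
\end{equation}

For Coulomb interactions the noise is white in time, and the problem was solved
by Altshuler, Aronov and Khmelnitsky \cite{AAK}. Short range interactions lead to
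the kernel (\ref{bath}), for which no exact solution is known. The usual
substitute (see \cite{NZA} and \cite[Eq.~(8)]{LF}) is the self-consistent Born
approximation, which replaces $\gamma$ by the solution $\gamma_B$ of
\begin{equation}
\gamma_B=2g\int_0^\infty e^{-\gamma_Bs}\,p_{(1+\kappa)s+\e}(0)\,ds. \label{scba}
\end{equation}
Liao, Levchenko and Foster \cite{LLF} pointed out that a slow bath may produce
corrections to it. Liao and Foster \cite{LF} then studied the self-interacting
loop (\ref{S}) by a renormalization group expansion around dimension four. They
found a fixed point at a positive temperature where the dephasing rate vanishes,
a ``dephasing catastrophe''. They predicted a kink in the conductivity for $d=3$,
and left open whether the transition survives for $d=2$, where it would make
(\ref{sigma}) diverge and could signal an instability of the ergodic phase. For
$d=1$, Davis and Foster \cite{DF} computed two orders of the expansion in $g$.
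They found that it breaks down at large times, even after a mean field decay rate
is inserted. We know of no earlier rigorous result on this model. The
subadditivity argument for self-repelling polymers does not apply, because the
second term of (\ref{S}) is attractive and couples distant times.

In this paper we settle the question of the transition and determine the size of
the dephasing rate. The results are the following.

\begin{itemize}
\item[i)] There is no dephasing transition. For all $d\ge1$ and $g>0$,
\[
Z_g(t)\le Ce^{-c\min(g,1)t},
\]
and $\sigma$ is finite and real analytic on $(0,\infty)$. This holds for every
bath whose spectral density is bounded below on some open set, so it does not
depend on the form of the cutoff (Theorem \ref{t1}).

\item[ii)] For the diffusive bath the limit (\ref{rate}) exists in every
dimension, and it is a positive concave function of $g$ (Theorem \ref{t2}).

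\item[iii)] For $\e=1$, as $g\downarrow0$ (Theorem \ref{t3}),
\[
\gamma(g)=
\begin{cases}
c_1g^{2/3}+o(g^{2/3}), & d=1,\\
a_2\,g\log(1/g)+c_2g+o(g), & d=2,\\
a_3\,g+O(g^{7/4}), & d=3.
\end{cases}
\]
The constants $c_1>0$ and $c_2\in\R$ depend only on $\kappa$, and we do not
compute them. The other two are
\begin{equation}
a_2=\frac1{\pi(1+\kappa)},\qquad a_3=\frac4{(2\pi)^{3/2}(1+\kappa)}. \label{a}
\end{equation}
For $d=2$ we also find $\sigma(g)$ up to $o(1)$ (Theorem \ref{t4}).
\end{itemize}

It is natural to ask whether other interference effects decay at the same rate.
Conductance fluctuations are described by the diffuson, which solves
\begin{equation}
\frac{\partial u^*}{\partial s}=\frac12\Delta u^*
+i\sqrt g\,\big(\rho(s,x)-\rho'(s,x)\big)u^*,\qquad u^*(0,\cdot)=\delta_0, \label{diff}
\end{equation}
where $\rho'$ is an independent copy of $\rho$. For noise that is white in time,
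Aleiner and Blanter \cite{AB} showed that the two dephasing rates coincide.
Theorem \ref{t2} extends this identity to the diffusive bath.

All our statements concern the Gaussian model in integer dimension. They do not
address the formal expansion of \cite{LF} near dimension four, or the existence
of many-body localization. The absence of exponential dephasing in planar
diffusive quantum systems is the subject of the recent preprint \cite{Abs}. By
i), such behavior cannot come from Equation (\ref{eq}) with the bath (\ref{bath}).

Section 2 rewrites (\ref{S}) as a quadratic functional of a pair of paths.
Section 3 gives the estimates on intersection local times. The exponential decay
is proved in Section 4, and the existence of the rate in Section 5. Section 6
treats the weak coupling limit.

\section{Preliminaries}

Equations (\ref{eq}) and (\ref{diff}) are understood through their Feynman--Kac
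representations. The letters $C,c$ denote positive constants which may change
from line to line. Unless stated otherwise they depend only on $d$ and $\kappa$.

A \emph{spectral measure} is a Borel measure $\Lambda$ on $\R\times\R^d$ which is
invariant under $\omega\mapsto-\omega$ and under $\xi\mapsto-\xi$. We set
\begin{equation}
S_t(X)=\frac12\int\left|\int_0^t\big(e^{i\omega s}-e^{i\omega(t-s)}\big)
e^{i\xi\cdot X_s}ds\right|^2\Lambda(d\omega,d\xi)\in[0,\infty] \label{spec}
\end{equation}
and $Z_g(t)=E[e^{-gS_t(X)}]$. If $\Lambda$ is finite and
$R(s,x)=\int e^{i(\omega s+\xi\cdot x)}d\Lambda$, expanding the square gives
(\ref{S}). In that case $2S_t(X)$ is the variance, given $X$, of the phase
$\int_0^t[\rho(s,X_s)-\rho(t-s,X_s)]ds$, which explains the formula for
$E[u(t,0)]$.

Except in Section 4, the bath is (\ref{bath}). Its spectral measure is
\[
\Lambda=\frac{\lambda\,d\omega}{\pi(\lambda^2+\omega^2)}\,\mu_\e(d\xi),\qquad
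\lambda=\frac{\kappa|\xi|^2}2,\qquad
\mu_\e(d\xi)=\frac{e^{-\e|\xi|^2/2}}{(2\pi)^d}\,d\xi .
\]
When the cutoff matters we write $Z_{g,\e}$ and $\gamma(g,\e)$. Brownian scaling
gives
\begin{equation}
Z_{g,\e}(t)=Z_{g\tau^{2-d/2},\,\e/\tau}(t/\tau),\qquad \tau>0. \label{scal}
\end{equation}

We now fold the loop. Put $T=t/2$, $Y^1_s=X_s$ and $Y^2_s=X_{t-s}$ for
$0\le s\le T$. The law $P_T$ of $Y=(Y^1,Y^2)$ is that of two independent Brownian
motions from $0$ conditioned to meet at time $T$. We write $E_T$ for the
expectation and $Y_T$ for the common endpoint. Three elementary properties will
be used.

\begin{itemize}
\item[P1)] $(Y^1+Y^2)/\sqrt2$ is a Brownian motion, and $(Y^1-Y^2)/\sqrt2$ is an
independent Brownian bridge from $0$ to $0$.
\item[P2)] $P_T$ is invariant under the exchange of $Y^1$ and $Y^2$, and under
the reversal $Y^j_s\mapsto Y^j_{T-s}-Y_T$, $j=1,2$.
\item[P3)] On $[0,T']$, $T'<T$, the density of $P_T$ with respect to the law of
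two independent Brownian motions is
\[
\frac{p_{2(T-T')}(Y^1_{T'}-Y^2_{T'})}{p_{2T}(0)}\le\Big(\frac T{T-T'}\Big)^{d/2}.
\]
\end{itemize}

For any pair $Y$ of continuous paths, let
\[
m_s(\xi)=e^{i\xi\cdot Y^1_s}-e^{i\xi\cdot Y^2_s},\qquad
v_s(\xi)=\int_0^se^{-\lambda(s-r)}m_r(\xi)\,dr .
\]
For a finite measure $\nu$ on $\R^d$, define
\begin{align*}
H^\nu_T(Y)&=\int\nu(d\xi)\;2\lambda\int_0^T|v_s|^2ds,\\
F^\nu_T(Y)&=\int\nu(d\xi)\int_0^T\!\!\int_0^Te^{-\lambda|s-r|}m_s\overline{m_r}\,ds\,dr .
\end{align*}
We omit the superscript when $\nu=\mu_\e$. The functional $F^\nu_T$ is invariant
under a common translation of the two paths, under their exchange, and under time
reversal. The identity
\begin{equation}
2\lambda\int_{s\vee r}^Te^{-\lambda(u-s)}e^{-\lambda(u-r)}du
=e^{-\lambda|s-r|}-e^{-\lambda(2T-s-r)} \label{ker}
\end{equation}
shows that
\begin{equation}
F^\nu_T=H^\nu_T+\|v_T\|^2_{L^2(\nu)}. \label{FH}
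\end{equation}

The inner integral in (\ref{spec}) equals
$\int_0^T(e^{i\omega s}-e^{i\omega(2T-s)})m_s\,ds$. Integration in $\omega$
produces the right-hand side of (\ref{ker}), and therefore $S_{2T}(X)=H_T(Y)$.
For the diffuson, the phase $\int_0^T[(\rho-\rho')(s,Y^1_s)-(\rho-\rho')(s,Y^2_s)]ds$
has variance $2F_T(Y)$. Defining $Z^*_g$ by
$E\|u^*(T,\cdot)\|_{L^2}^2=p_{2T}(0)Z^*_g(2T)$, we obtain
\begin{equation}
Z_g(2T)=E_T\big[e^{-gH_T}\big]\ \ge\ E_T\big[e^{-gF_T}\big]=Z^*_g(2T). \label{ZZ}
\end{equation}

Finally, $\|\cdot\|_k$ denotes the $L^k$ norm of a random variable, and
\[
\|V\|_*=\inf\{K>0:E[e^{|V|/K}]\le2\}.
\]
This is a norm, equivalent to $\sup_{k\ge1}\|V\|_k/k$. For independent,
identically distributed centered variables,
\begin{equation}
\|V_1+\dots+V_N\|_*\le C\sqrt N\,\|V_1\|_*, \label{bern}
\end{equation}
because $E[e^{xV_1}]\le\exp(Cx^2\|V_1\|_*^2)$ when $|x|\,\|V_1\|_*\le c$. By
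direct expansion, (\ref{bern}) also holds for the norms $\|\cdot\|_2$ and
$\|\cdot\|_4$.

\section{Intersection local times with diffusive weights}

In this section $d\in\{2,3\}$, and $B^1,B^2$ are independent Brownian motions
starting at $0$. Given $L>0$, $y\in\R^d$ and a measurable function
$\theta:[0,L]^2\to[0,\infty)$, put
\[
M_\e=\int_0^L\!\!\int_0^Lp_{\theta(s,r)+\e}(y+B^1_s-B^2_r)\,ds\,dr .
\]
We use the determinant estimate applied to weighted intersection local times by
Hu and Nualart \cite[Section 3]{HN} and, as they do, the dyadic decomposition of
Le Gall \cite{LG}. We include the proofs because we need uniformity in $y$ and
$\theta$.

\begin{proposition}\label{p1}
For all integers $k\ge1$ we have $\|M_\e\|_k\le Ck^{d/2}L^{2-d/2}$. Moreover, for
fixed $L$,
\begin{equation}
\lim_{\e\downarrow0}\ \sup_{y,\ \theta,\ 0<\e'<\e}\|M_{\e'}-M_\e\|_2=0. \label{cauchy}
\end{equation}
\end{proposition}

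\begin{proof}
For $\mathbf s\in[0,L]^k$ let $A_{\mathbf s}$ be the matrix $(s_j\wedge s_l)$.
Write each heat kernel as a Fourier integral, take the expectation, and bound the
factors containing $y$, $\theta$ and $\e$ by one. This gives
\begin{align}
&E\prod_{j=1}^kp_{\theta(s_j,r_j)+\e}(y+B^1_{s_j}-B^2_{r_j})\notag\\
&\qquad\le(2\pi)^{-kd}\int_{\R^{kd}}\exp\Big(-\frac12\sum_{j,l}
(A_{\mathbf s}+A_{\mathbf r})_{jl}\,\xi_j\cdot\xi_l\Big)d\xi \label{four}\\
&\qquad=(2\pi)^{-kd/2}\det(A_{\mathbf s}+A_{\mathbf r})^{-d/2}
\le(\det A_{\mathbf s}\det A_{\mathbf r})^{-d/4}.\notag
\end{align}
If $0=s_0<s_1<\dots<s_k$, then $\det A_{\mathbf s}=\prod_j(s_j-s_{j-1})$. Hence
\[
E[M_\e^k]\le\left(\frac{k!\,\Gamma(1-\frac d4)^kL^{k(1-d/4)}}
{\Gamma(k(1-\frac d4)+1)}\right)^2\le\big(Ck^{d/2}L^{2-d/2}\big)^k .
\]
The second moment of $M_{\e'}-M_\e$ is bounded by the integral over
$\mathbf s,\mathbf r$ of (\ref{four}) with $k=2$, with the extra factor
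$\prod_{j=1}^2(1-e^{-\e|\xi_j|^2/2})$ in the integrand. Thus (\ref{cauchy})
follows by dominated convergence.
\end{proof}

Consider next the weighted self-intersection local time of a path $B$,
\[
I_\e(L,B)=\int_0^L\!\!\int_0^Lp_{\kappa|s-r|+\e}(B_s-B_r)\,ds\,dr .
\]
For Brownian motion its mean is $e_\e(L)=2\int_0^L(L-s)p_{(1+\kappa)s+\e}(0)ds$.
With the constants (\ref{a}), an elementary integration gives
\begin{align}
e_\e(L)&=a_2\Big[\Big(L+\frac\e{1+\kappa}\Big)
\log\Big(1+\frac{(1+\kappa)L}\e\Big)-L\Big], &&d=2, \label{m2}\\
e_1(L)&\ge a_3L-C\sqrt L, &&d=3. \label{m3}
\end{align}
Let $F^\nu_{L,y}=F^\nu_L(y+B^1,B^2)$ and
$W^\e_{L,y}=F^{\mu_\e}_{L,y}-2e_\e(L)$. Fourier inversion shows that
\begin{equation}
F^{\mu_\e}_{L,y}=I_\e(L,B^1)+I_\e(L,B^2)-2M_\e,\qquad\theta(s,r)=\kappa|s-r|. \label{FI}
\end{equation}
This is a pathwise identity, valid in every dimension.

\begin{proposition}\label{p2}
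The following estimates hold uniformly in $y$.
\begin{enumerate}
\item If $d=2$, then $\|W^\e_{L,y}\|_*\le CL$ for all $\e,L>0$. For fixed $L$,
\[
\lim_{\e\downarrow0}\ \sup_{y,\ 0<\e'<\e}\|W^{\e'}_{L,y}-W^\e_{L,y}\|_2=0 .
\]
\item If $d=3$ and $L\ge2$, then
\[
\|W^1_{L,y}\|_*\le CL^{2/3},\qquad\|W^1_{L,y}\|_4\le C\sqrt L\log L,\qquad
|E[W^1_{L,y}]|\le C\sqrt L .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
If $d=2$, Proposition \ref{p1} gives $\|M_\e\|_*\le CL$. If $d=3$ and
$\theta(s,r)\ge\kappa|s-r|$, we also have the pathwise bound $M_1\le CL$. Hence,
for all $L>0$,
\begin{equation}
\|M_1\|_k\le C\min(k^{3/2}L^{1/2},L)\le CkL^{2/3}. \label{M3}
\end{equation}
Together with (\ref{cauchy}), this takes care of the last term in (\ref{FI}) and
of $E[W^1_{L,y}]=-2E[M_1]$. It remains to treat
$\bar I_\e=I_\e(L,B^1)-e_\e(L)$.

Put $\ell_n=2^{-n}L$. Up to a null set, the triangle $\{0<r<s<L\}$ is the
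disjoint union of the squares
\[
[(2j-2)\ell_n,(2j-1)\ell_n]\times[(2j-1)\ell_n,2j\ell_n],
\qquad n\ge1,\quad1\le j\le2^{n-1}.
\]
Let $\alpha^\e_{n,j}$ be the integral of $p_{\kappa|s-r|+\e}(B^1_s-B^1_r)$ over
such a square. Then
\[
\bar I_\e=2\sum_{n\ge1}\sum_j\big(\alpha^\e_{n,j}-E[\alpha^\e_{n,j}]\big).
\]
For fixed $n$ the families $(\alpha^\e_{n,j})_{\e>0}$ are independent. Each has
the law of $(M_\e)_{\e>0}$ with $L=\ell_n$, $y=0$ and $\theta(s,r)=\kappa(s+r)$.
We apply (\ref{bern}) to each level $n$.

If $d=2$, level $n$ has norm $\|\cdot\|_*$ at most $C2^{n/2}\ell_n=CL2^{-n/2}$,
so $\|\bar I_\e\|_*\le CL$. By (\ref{cauchy}), each level of
$\bar I_{\e'}-\bar I_\e$ tends to zero in $L^2$, uniformly in $\e'<\e$. The
summable bound just obtained gives the same conclusion for the whole sum.

If $d=3$, the bound (\ref{M3}) yields
\begin{align*}
\|\bar I_1\|_*&\le C\sum_n2^{n/2}\ell_n^{2/3}\le CL^{2/3},\\
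\|\bar I_1\|_4&\le C\sqrt L\sum_n\min(1,\ell_n^{1/2})\le C\sqrt L\log L,
\end{align*}
which completes the proof.
\end{proof}

\section{Exponential decay of the Cooperon}

In this section $d\ge1$, and $\Lambda$ is any spectral measure with the following
property.

\begin{itemize}
\item[C)] On some nonempty open subset of $\R\times\R^d$, the measure $\Lambda$
dominates a positive multiple of Lebesgue measure.
\end{itemize}

The bath (\ref{bath}) satisfies C). So does the diffusive kernel with a sharp
cutoff in frequency or in momentum, or with no cutoff. Constants in this section
depend on $d$ and $\Lambda$.

\begin{theorem}\label{t1}
Suppose that C) holds. There exist $C,c>0$ such that
\begin{equation}
Z_g(t)\le Ce^{-c\min(g,1)t}\qquad\text{for all }g,t>0. \label{decay}
\end{equation}
The function $\sigma$ in (\ref{sigma}) is finite on $(0,\infty)$, and it extends
holomorphically to the half plane $\operatorname{Re}g>0$.
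\end{theorem}

\begin{proof}
By C) and the symmetries of $\Lambda$, there is a smooth function $\varphi\ge0$,
$\varphi\not\equiv0$, even in $\omega$ and in $\xi$, with compact support in
$\{\xi\ne0\}$, such that $\varphi\,d\omega\,d\xi\le\Lambda$. Since (\ref{spec})
is increasing in $\Lambda$, it suffices to prove (\ref{decay}) for
$\Lambda=\varphi\,d\omega\,d\xi$. The covariance $R$ is then a Schwartz function.
In particular,
\begin{equation}
|R(s,x)|\le C(1+|s|)^{-3}h(x),\qquad h(x)=(1+x_1^2)^{-1}. \label{schw}
\end{equation}

We may assume that $t$ is large. Let $n=\lfloor t\rfloor-1$. By (\ref{schw}), the
times in $[n,t]$ contribute a bounded amount to (\ref{S}). Hence
$S_t(X)\ge A(X)-A'(X)-C$, where
\begin{align*}
A(X)&=\int_0^n\!\!\int_0^nR(s-r,X_s-X_r)\,ds\,dr,\\
A'(X)&=\int_0^n\!\!\int_0^n|R(t-s-r,X_s-X_r)|\,ds\,dr .
\end{align*}
On $[0,n]$ the law of $X$ has density $p_{t-n}(X_n)/p_t(0)\le t^{d/2}$ with
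respect to that of a Brownian motion $B$. We therefore estimate $A(B)$ and $A'(B)$.

\textbf{Step 1.} As $n\to\infty$,
\[
\frac{E[A(B)]}n\longrightarrow\int_\R E[R(s,B_{|s|})]\,ds
=\int\frac{|\xi|^2\,\varphi(\omega,\xi)}{\omega^2+|\xi|^4/4}\,d\omega\,d\xi=:4b>0 .
\]
The variable $A(B)$ is a function of the $n$ independent paths
$(B_{j+s}-B_j)_{0\le s\le1}$, $0\le j<n$. Changing the $j$th path affects only
those pairs $(s,r)$ for which $[s\wedge r,s\vee r]$ meets $[j,j+1]$. So it
changes $A(B)$ by at most $C\int_0^\infty(1+s)^{-2}ds=:D$. McDiarmid's inequality
\cite{McD} states that a function of $n$ independent variables with this property
falls below its mean by $x$ or more with probability at most $e^{-2x^2/(nD^2)}$.
Thus $P(A(B)\le3bn)\le e^{-cn}$ for large $n$.

\textbf{Step 2.} By (\ref{schw}),
\[
A'(B)\le C\int_0^{2n}\frac{J(w)\,dw}{(1+|t-w|)^3},\qquad
J(w)=\int_0^{\frac w2\wedge(n-\frac w2)}h\big(B_{\frac w2+s}-B_{\frac w2-s}\big)ds .
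\]
For fixed $w$, the process $s\mapsto B_{w/2+s}-B_{w/2-s}$ has the law of
$\sqrt2B$. We also have $\sup_xE[h(x+\sqrt2B_s)]\le Cs^{-1/2}$. The Markov
property gives, with $s_0=0$,
\[
E[J(w)^k]\le k!\,C^k\int_{0<s_1<\dots<s_k<n}\prod_{j=1}^k(s_j-s_{j-1})^{-1/2}d\mathbf s
\le\frac{k!\,(C\sqrt n)^k}{\Gamma(\frac k2+1)} .
\]
By Minkowski's inequality, $A'(B)$ satisfies the same bound with another
constant. Since $\sum_{k\ge0}x^k/\Gamma(\frac k2+1)\le2e^{x^2}$ for $x\ge0$, we
get $E[e^{\beta A'(B)}]\le2e^{C\beta^2n}$ for all $\beta>0$. A small $\beta$ gives
$P(A'(B)\ge bn)\le2e^{-cn}$.

The two steps show that $P(S_t(X)\le bn)\le3t^{d/2}e^{-cn}$ for large $t$.
Therefore
\[
Z_g(t)\le e^{-gbn}+3t^{d/2}e^{-cn},
\]
and (\ref{decay}) follows.

Return now to the original $\Lambda$. Since $S_t\ge0$, the function
$g\mapsto Z_g(t)$ is holomorphic for $\operatorname{Re}g>0$, and
$|Z_g(t)|\le Z_{\operatorname{Re}g}(t)$. By (\ref{decay}), the integral
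(\ref{sigma}) converges locally uniformly in this half plane.
\end{proof}

In particular, the divergence for $d=2$ and the kink for $d=3$ proposed in
\cite{LF} do not occur at any $g>0$.

\section{Existence of the dephasing rate}

We return to the bath (\ref{bath}), in any dimension $d\ge1$. Constants in this
section may also depend on $g$ and $\e$. Since $R$ is bounded and uniformly
Lipschitz in $x$, the identity (\ref{FI}) gives
\begin{equation}
0\le H_T\le F_T\le CT^2,\qquad|F_T(Y)-F_T(Y')|\le CT^2\|Y-Y'\|_\infty . \label{lip}
\end{equation}
Let $Y$ and $Y'$ be independent with laws $P_{T_1}$ and $P_{T_2}$. We denote by
$Y\oplus Y'$ the pair which follows $Y$ up to time $T_1$ and equals
$Y_{T_1}+Y'_s$ at time $T_1+s$.

\begin{lemma}\label{glue}
If $T_1,T_2>0$ and $T=T_1+T_2\ge1$, then
\[
Z^*_g(2T)\ge c\,T^{-3d}\,E\big[e^{-gF_T(Y\oplus Y')}\big].
\]
\end{lemma}

\begin{proof}
Let $\chi$ be affine on $[0,T_1]$ and on $[T_1,T]$, with $\chi(0)=\chi(T)=0$ and
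$\chi(T_1)=1$. Let $\zeta$ be an independent centered Gaussian vector with
covariance $\frac{T_1T_2}{2T}\,\mathrm{Id}$. Decomposing the bridge in P1) at
time $T_1$, we see that $Y\oplus Y'+(\chi\zeta,-\chi\zeta)$ has law $P_T$. The
event $\{|\zeta|\le T^{-2}\}$ has probability at least $cT^{-5d/2}$. On this
event the perturbation changes $F_T$ by at most $C$, by (\ref{lip}).
\end{proof}

The Cooperon and the diffuson differ by the boundary term in (\ref{FH}), which
can be of order $T^{2-d/2}$ when $d\le2$. We shall cancel it against the boundary
term of a second pair. For this we need to know that
\[
w(Y)=e^{-i\xi\cdot Y_T}v_T\in L^2(\mu_\e)
\]
takes few essentially different values. We write $\|\cdot\|$ for the norm of
$L^2(\mu_\e)$. The next proof uses Maurey's sampling argument (see \cite{Pi}).

\begin{lemma}\label{cover}
For $T\ge2$, the event $G=\{\|Y^1\|_\infty\vee\|Y^2\|_\infty\le T^2\}$ has a
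measurable partition into at most $\exp(CT^{3/4}\log T)$ classes, such that
\[
\|w(Y)-w(Y')\|^2\le CT^{3/4}
\]
whenever $Y$ and $Y'$ belong to the same class.
\end{lemma}

\begin{proof}
Put $\psi(s,x,y)=e^{-\lambda s}(e^{i\xi\cdot x}-e^{i\xi\cdot y})$. Since $\mu_\e$
has finite moments, $\psi$ is a Lipschitz map from $[0,\infty)\times\R^{2d}$ to
$L^2(\mu_\e)$. Moreover,
\[
\|\psi(s,x,y)\|^2\le4p_{2\kappa s+\e}(0)\le C(1+s)^{-1/2}.
\]
For $Y\in G$ we have $w(Y)=\int_0^T\psi_s\,ds$, where
$\psi_s=\psi(s,Y^1_{T-s}-Y_T,Y^2_{T-s}-Y_T)$. Let $N=\lceil T^{3/4}\rceil$, and
let $s_1,\dots,s_N$ be independent and uniform on $[0,T]$. Then
\[
E\Big\|w(Y)-\frac TN\sum_{j=1}^N\psi_{s_j}\Big\|^2
\le\frac TN\int_0^T\|\psi_s\|^2ds\le CT^{3/4},
\]
so some choice of the $s_j$ achieves this bound. Round all coordinates of the
arguments of $\psi$ down to multiples of $1/T$. This changes
$\frac TN\sum_j\psi_{s_j}$ by at most $C$ in norm. The spatial arguments have
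length at most $2T^2$, so there are at most $T^{CN}$ possible rounded sums.
Enumerate them, and classify $Y$ by the first one which is nearest to $w(Y)$.
\end{proof}

\begin{theorem}\label{t2}
For all $d\ge1$ and $g,\kappa,\e>0$, the limits
\[
\gamma(g)=-\lim_{t\to\infty}\frac1t\log Z_g(t)=-\lim_{t\to\infty}\frac1t\log Z^*_g(t)
\]
exist, coincide and belong to $(0,\infty)$. The function $\gamma$ is
nondecreasing and concave.
\end{theorem}

\begin{proof}
We begin with the diffuson. In the setting of Lemma \ref{glue},
\[
F_T(Y\oplus Y')=F_{T_1}(Y)+F_{T_2}(Y')+Q,
\]
where, with $m$ computed from $Y\oplus Y'$,
\begin{equation}
Q=2\operatorname{Re}\int\mu_\e(d\xi)\int_0^{T_1}\!\!\int_0^{T_2}
e^{-\lambda(T_1+r-s)}m_s\overline{m_{T_1+r}}\,dr\,ds . \label{Q}
\end{equation}
Exchanging the two paths of $Y'$ preserves the law of $Y'$ and the value of
$F_{T_2}(Y')$, and it changes the sign of $Q$. As $\cosh(gQ)\ge1$, Lemma
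\ref{glue} shows that $\Phi(T)=-\log Z^*_g(2T)$ satisfies
\begin{equation}
\Phi(T_1+T_2)\le\Phi(T_1)+\Phi(T_2)+C\log(2+T_1+T_2),\qquad T_1+T_2\ge1. \label{sub}
\end{equation}
A theorem of de Bruijn and Erd\H os \cite{BE} states that if
$x_{m+n}\le x_m+x_n+\phi(m+n)$, with $\phi$ positive and increasing and
$\int_1^\infty\phi(s)s^{-2}ds<\infty$, then $x_n/n$ converges in
$[-\infty,\infty)$. Since $\Phi\ge0$, the ratio $\Phi(n)/n$ has a finite limit,
which we call $2\gamma$. For $n<T<n+1$, the bounds (\ref{lip}) and (\ref{sub})
give
\[
\Phi(n+1)-C\log(3+n)\le\Phi(T)\le\Phi(n)+C\log(3+n).
\]
Hence $\Phi(T)/T\to2\gamma$.

We turn to the Cooperon. Let $Y,Y'$ be independent with law $P_T$. Let
$\widehat Y'$ be obtained from $Y'$ by reversal and exchange. By P2), it has law
$P_T$. For the pair $Y\oplus\widehat Y'$ we have
\[
m_{T+r}=-e^{i\xi\cdot(Y_T-Y'_T)}\,m'_{T-r},
\]
where $m'$ is computed from $Y'$. The cross term (\ref{Q}) is therefore
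$-2\operatorname{Re}\langle w(Y),w(Y')\rangle$. Combining this with (\ref{FH}),
we find
\begin{equation}
F_{2T}(Y\oplus\widehat Y')=H_T(Y)+H_T(Y')+\|w(Y)-w(Y')\|^2 . \label{refl}
\end{equation}
We have $P_T(G^c)\le Ce^{-cT^3}$, while $Z_g(2T)\ge e^{-CT^2}$ by (\ref{lip}).
So $E_T[e^{-gH_T};G]\ge\frac12Z_g(2T)$ for large $T$. Let $G_1,\dots,G_K$ be the
classes of Lemma \ref{cover}. In Lemma \ref{glue}, keep only the event that $Y$
and $Y'$ lie in the same class. By (\ref{refl}) and the Cauchy--Schwarz
inequality,
\begin{align*}
Z^*_g(4T)&\ge cT^{-3d}e^{-CT^{3/4}}\sum_{j=1}^K\big(E_T[e^{-gH_T};G_j]\big)^2\\
&\ge e^{-CT^{3/4}\log T}Z_g(2T)^2 .
\end{align*}
Together with (\ref{ZZ}), this gives, for large $t$,
\[
Z^*_g(t)\le Z_g(t)\le e^{Ct^{3/4}\log t}\,Z^*_g(2t)^{1/2}.
\]
Thus $-t^{-1}\log Z_g(t)\to\gamma$ as well. Theorem \ref{t1} gives $\gamma>0$.
Finally, $-\log Z_g(t)$ is nondecreasing in $g$, and it is concave by H\"older's
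inequality. Both properties pass to the limit.
\end{proof}

The pairing of two paths from a common class is in the spirit of Hammersley's
comparison of self-avoiding polygons with self-avoiding walks \cite{Ha}.

\section{Weak coupling asymptotics}

By (\ref{scal}) we have, for $d\le3$,
\begin{equation}
\gamma(g,\e)=g^{2/(4-d)}\,\gamma\big(1,\e g^{2/(4-d)}\big). \label{gs}
\end{equation}
So weak coupling is the same as removal of the cutoff. We bound $\gamma$ from
above by adding a drift, and from below by cutting time into blocks. Both devices
are familiar for self-repelling polymers (see \cite{HHK}). Here the interaction
between two blocks has no sign, and we cut each Fourier mode separately.

\begin{lemma}\label{drift}
For every $\beta\in\R^d\setminus\{0\}$,
\[
\gamma(g,\e)\le\frac{|\beta|^2}2+2g\int_0^\infty p_{(1+\kappa)s+\e}(\beta s)\,ds .
\]
\end{lemma}

\begin{proof}
Let $P^\beta_T$ be the law of $(Y^1_s+\beta s,Y^2_s+\beta s)$ under $P_T$. By P1)
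and the Cameron--Martin formula, its relative entropy with respect to $P_T$ is
$|\beta|^2T$. By (\ref{FH}) and (\ref{FI}),
$H_T\le I_\e(T,Y^1)+I_\e(T,Y^2)$. Under $P^\beta_T$, an increment of $Y^j$ over
an interval of length $s$ is Gaussian, with mean $\beta s$ and covariance
$(s-\frac{s^2}{2T})\mathrm{Id}$. Jensen's inequality yields
\begin{equation}
-\log Z_g(2T)\le|\beta|^2T
+4g\int_0^T(T-s)\,p_{(1+\kappa)s-\frac{s^2}{2T}+\e}(\beta s)\,ds. \label{jen}
\end{equation}
This also holds for $\beta=0$. For $\beta\ne0$, divide by $2T$ and apply
dominated convergence.
\end{proof}

For a finite measure $\nu$ put
\[
b^\nu(L)=23\int\min(L,\lambda^{-1})^2\,\nu(d\xi).
\]
If $d\le3$, then $b^{\mu_\e}(L)\le CL^{2-d/2}$, uniformly in $\e$.

\begin{lemma}\label{block}
If $nL\le T$, then for every pair of paths
\begin{equation}
H^\nu_T(Y)\ge\sum_{j=0}^{n-1}\big[F^\nu_L(Y_{jL+\cdot})-b^\nu(L)\big]. \label{path}
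\end{equation}
Set $q^\nu(g,L)=e^{gb^\nu(L)}\sup_yE[\exp(-gF^\nu_{L,y})]$. Then, for $0<T'<T$,
\begin{equation}
E_T\big[e^{-gH^\nu_T}\big]\le\Big(\frac T{T-T'}\Big)^{d/2}
q^\nu(g,L)^{\lfloor T'/L\rfloor}. \label{fin}
\end{equation}
In particular,
\begin{equation}
\liminf_{T\to\infty}\frac{-1}{2T}\log E_T\big[e^{-gH^\nu_T}\big]
\ge-\frac{\log q^\nu(g,L)}{2L}. \label{low}
\end{equation}
\end{lemma}

\begin{proof}
Fix $\xi\ne0$ and $a=jL$. For $0\le s\le L$,
\[
v_{a+s}=\tilde v_s+e^{-\lambda s}v_a,\qquad
\tilde v_s=\int_0^se^{-\lambda(s-r)}m_{a+r}\,dr .
\]
By (\ref{FH}), the contribution of the mode $\xi$ to $F^\nu_L(Y_{a+\cdot})$ is
\[
f=2\lambda\int_0^L|\tilde v_s|^2ds+|\tilde v_L|^2 .
\]
We claim that
\begin{equation}
2\lambda\int_0^L|v_{a+s}|^2ds\ge f-23\min(L,\lambda^{-1})^2. \label{mode}
\end{equation}
Since $|m|\le2$, we have $f\le4L^2$, which settles the case $\lambda L\le1$.
Suppose that $\lambda L>1$. In $L^2([0,L],2\lambda\,ds)$, the left-hand side of
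(\ref{mode}) is at least the squared distance from $\tilde v$ to the complex line
spanned by $e^{-\lambda s}$. As $|\tilde v|\le2/\lambda$, the projection of
$\tilde v$ on this line has squared norm
\[
\frac{\big|2\lambda\int_0^L\tilde v_se^{-\lambda s}ds\big|^2}{1-e^{-2\lambda L}}
\le\frac{16}{(1-e^{-2})\lambda^2}\le\frac{19}{\lambda^2}.
\]
Together with $|\tilde v_L|^2\le4/\lambda^2$, this proves (\ref{mode}). Summing
over $j$ and integrating in $\xi$ gives (\ref{path}).

To get (\ref{fin}), apply (\ref{path}) with $n=\lfloor T'/L\rfloor$, then P3),
and then the Markov property at the times $jL$. Taking $T'=T-1$ gives (\ref{low}).
\end{proof}

\begin{theorem}\label{t3}
Let $\e=1$, and let $a_2,a_3$ be given by (\ref{a}).
\begin{enumerate}
\item If $d=1$, then $g^{-2/3}\gamma(g)$ converges to a limit
$c_1\in(0,\infty)$ as $g\downarrow0$.
\item If $d=2$, then $g^{-1}\gamma(g)-a_2\log(1/g)$ converges to a finite limit
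$c_2$ as $g\downarrow0$.
\item If $d=3$, then $a_3g-Cg^{7/4}\le\gamma(g)\le a_3g$ for all small $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Case $d=1$.} The measure $\mu_\e$ increases as $\e$ decreases, so
$\gamma(1,\e)$ is nonincreasing in $\e$. It is positive by Theorem \ref{t2}.
Lemma \ref{drift} with $\beta=1$ gives, for $\e\le1$,
\[
\gamma(1,\e)\le\frac12+C\int_0^\infty s^{-1/2}
\exp\Big(-\frac{s^2}{2(1+\kappa)s+2}\Big)ds<\infty .
\]
Hence $c_1=\lim_{\e\downarrow0}\gamma(1,\e)$ exists in $(0,\infty)$, and we
conclude by (\ref{gs}).

\textbf{Case $d=2$.} By (\ref{gs}), we must show that
\[
f(\e)=\gamma(1,\e)-a_2\log(1/\e)
\]
has a finite limit as $\e\downarrow0$. Lemma \ref{drift} with $|\beta|=1$ gives,
for $\e\le1$,
\[
\gamma(1,\e)\le C+\frac1\pi\int_0^1\frac{ds}{(1+\kappa)s+\e}\le a_2\log(1/\e)+C .
\]
By Proposition \ref{p2} we can fix $L>0$ such that $\|W^\e_{L,y}\|_*\le1$ for all
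$\e$ and $y$. Then (\ref{low}) and (\ref{m2}) give
\[
\gamma(1,\e)\ge\frac{2e_\e(L)-CL-\log2}{2L}\ge a_2\log(1/\e)-C .
\]
Thus $f$ is bounded on $(0,1]$.

To prove convergence, fix $p>1$ and let $p'$ be the conjugate exponent. For
$0<\e'<\e$ the measure $\nu=\mu_{\e'}-\mu_\e$ is nonnegative, and
$H^{\mu_{\e'}}_T=H^{\mu_\e}_T+H^\nu_T$. H\"older's inequality and (\ref{low})
imply that, for any $L>0$,
\begin{equation}
\gamma(1,\e')\ge\frac{\gamma(p,\e)}p-\frac{\log q^\nu(p',L)}{2p'L}. \label{hold}
\end{equation}
By (\ref{gs}), the first term on the right equals $\gamma(1,p\e)$. For the second
one, write
\[
F^\nu_{L,y}=2\big(e_{\e'}(L)-e_\e(L)\big)+V,\qquad V=W^{\e'}_{L,y}-W^\e_{L,y}.
\]
By Proposition \ref{p2} we can fix $L=L(p)$ such that $2p'\|V\|_*\le1$ for all
$\e,\e',y$. In the rest of this case $o(1)$ refers to $\e\downarrow0$ with $p$
fixed, and it is uniform in $y$ and in $\e'<\e$. The same proposition gives
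\[
E[e^{-p'V}]\le1+p'E\big[|V|e^{p'|V|}\big]\le1+\sqrt2\,p'\|V\|_2=1+o(1).
\]
By (\ref{m2}), $e_{\e'}(L)-e_\e(L)=a_2L\log(\e/\e')+o(1)$. By dominated
convergence,
\[
b^\nu(L)\le C\int_{\R^2}\min(L,\lambda^{-1})^2\big(1-e^{-\e|\xi|^2/2}\big)d\xi=o(1).
\]
Inserting these estimates in (\ref{hold}), we obtain
$\gamma(1,\e')\ge\gamma(1,p\e)+a_2\log(\e/\e')-o(1)$, that is,
\[
f(\e')\ge f(p\e)-a_2\log p-o(1).
\]
Letting $\e'\downarrow0$ and then $\e\downarrow0$ gives
$\liminf f\ge\limsup f-a_2\log p$. It remains to let $p\downarrow1$.

\textbf{Case $d=3$.} The upper bound follows from Lemma \ref{drift} by letting
$\beta\to0$. For the lower bound take $L=\delta g^{-3/2}$ and write
$W=W^1_{L,y}$. By Proposition \ref{p2} we can fix $\delta>0$ such that
$2g\|W\|_*\le1$ for all small $g$. Since $e^{-x}\le1-x+\frac12x^2e^{|x|}$, the
Cauchy--Schwarz inequality gives
\[
\log E[e^{-gW}]\le g|E[W]|+g^2\|W\|_4^2\le Cg\sqrt L+Cg^2L\log^2L .
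\]
By (\ref{low}), (\ref{m3}) and $b^{\mu_1}(L)\le C\sqrt L$, we conclude that
\[
\gamma(g)\ge a_3g-CgL^{-1/2}-Cg^2\log^2L\ge a_3g-Cg^{7/4}.
\]
This completes the proof.
\end{proof}

Let us compare these results with the approximation (\ref{scba}), for $\e=1$. If
$d=2$, that equation reads $\gamma_B=a_2g\,(\log(1/\gamma_B)+O(1))$, so
\[
\gamma_B=a_2g\big(\log(1/g)-\log\log(1/g)+O(1)\big).
\]
If $d=3$, the difference $a_3g-\gamma_B$ is of exact order $g\sqrt{\gamma_B}$,
that is, $g^{3/2}$. In both dimensions Theorem \ref{t3} confirms the first term
and shows that the second one is absent from the true rate.

\subsection{The conductivity correction for $d=2$}

The integral (\ref{sigma}) is cut off at times of order $1/\gamma(g)$, on which
the limit (\ref{rate}) gives no information. The estimates above cover this range
too.

\begin{theorem}\label{t4}
Let $d=2$ and $\e=1$. As $g\downarrow0$, we have $Z_g(x/\gamma(g))\to e^{-x}$ for
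every $x>0$, and
\[
2\pi\sigma(g)=\log\frac1{a_2\,g\log(1/g)}-C_E+o(1),
\]
where $C_E$ is Euler's constant.
\end{theorem}

\begin{proof}
Write $\gamma=\gamma(g)\sim a_2g\log(1/g)$. If $L=\ell/\gamma$ with $\ell>0$
fixed, then $gL\to0$. By (\ref{m2}) and Proposition \ref{p2},
\begin{equation}
g\,e_1(L)\to\ell,\qquad g\,b^{\mu_1}(L)\to0,\qquad
g\sup_y\|W^1_{L,y}\|_*\to0. \label{lims}
\end{equation}

Take $\beta=0$ in (\ref{jen}), and use
$(1+\kappa)s-\frac{s^2}{2T}+1\ge(1-\frac sT)((1+\kappa)s+1)$. This gives
\[
Z_g(t)\ge\exp\big(-a_2\,g\,t\log(1+(1+\kappa)t/2)\big).
\]
Hence $\liminf Z_g(x/\gamma)\ge e^{-x}$. It also follows that
$1-Z_g(x/\gamma)\le Cx$ for $x\le1$ and small $g$.

For the upper bound, put $T=x/(2\gamma)$ and $L=(1-\eta)T$, where $0<\eta<1$. By
(\ref{path}), $H_T\ge F_L-b^{\mu_1}(L)$. By (\ref{lims}), $gF_L$ tends to
$(1-\eta)x$ in probability for two independent Brownian motions. The same holds
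under $P_T$, because the density in P3) is at most $1/\eta$. Thus
$\limsup Z_g(x/\gamma)\le e^{-(1-\eta)x}$. Letting $\eta\downarrow0$ proves the
first assertion.

Next, (\ref{lims}) with $\ell=1$ shows that $q^{\mu_1}(g,1/\gamma)\to e^{-2}$.
So (\ref{fin}) with $T'=T/2$ yields $Z_g(x/\gamma)\le2e^{1-x/4}$ for all $x>0$,
once $g$ is small. By dominated convergence,
\[
2\pi\sigma(g)-\int_\gamma^\infty\frac{e^{-x}}x\,dx
=\int_\gamma^\infty\frac{Z_g(x/\gamma)-e^{-x}}x\,dx\longrightarrow0 .
\]
Since $\int_\gamma^\infty x^{-1}e^{-x}dx=\log(1/\gamma)-C_E+o(1)$, the second
assertion follows.
\end{proof}

\end{document}
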